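\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Om}{\Omega}
\newcommand{\hOm}{\widehat{\Omega}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ModA}{\operatorname{Mod}_A}
\newcommand{\AMod}{{}_A\!\operatorname{Mod}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{Im}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eg}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
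\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem*{theo*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\begin{document}

\title{Exactness of Jet Sequences in Noncommutative Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flood, Mantegazza, and Winther associate jet functors $J^n$ and functors of symmetric forms $S^n$ to an exterior algebra $\Om^\bullet$ over a noncommutative algebra $A$.
They prove that $0\to S^n\to J^n\to J^{n-1}\to 0$ is exact when $\Om^1$, $\Om^2$, and $\Om^3$ are flat right modules and the Spencer $\delta$-cohomology $H^{\bullet,2}$ vanishes.
We give necessary and sufficient conditions for the exactness of these sequences which are valid for every exterior algebra and every module.
We also prove that the sequences are exact, with neither flatness nor Spencer vanishing, for inner calculi and for calculi with a closed frame.
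In general, however, none of the four original hypotheses can simply be deleted, even for the module $A$.
Exactness fails for a maximal exterior algebra on six points, it is not determined by the graded algebra underlying $\Om^\bullet$, and it is algorithmically undecidable for calculi on rational matrix algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The exact sequence which relates consecutive jet bundles to symmetric tensors is what gives a differential operator its symbol, and it is the starting point of the formal theory of differential equations \cite{Spencer}.
Flood, Mantegazza, and Winther \cite{FMW} constructed a noncommutative counterpart.
To an algebra $A$ with an exterior algebra $\Om^\bullet$ they attach endofunctors $S^n$ and $J^n$ of the category of left $A$-modules, a Spencer $\delta$-cohomology $H^{m,k}$, and a complex
\begin{equation}\label{es:jet}
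0\longrightarrow S^n\xrightarrow{\ \iota^n\ }J^n\xrightarrow{\ \pi^n\ }J^{n-1}\longrightarrow 0,
\end{equation}
called the (holonomic) \emph{$n$-jet sequence}.
Their main result about it is the following.

\begin{theo*}[{\cite[Theorem 8.30 and Corollary 8.31]{FMW}}]
Let $\Om^1$, $\Om^2$, and $\Om^3$ be flat right $A$-modules.
If the $(n-2)$-jet sequence is left exact and the $(n-1)$-jet sequence is exact, then \eqref{es:jet} is left exact and $\coker\pi^n$ embeds in $H^{n-2,2}$.
In particular, all jet sequences are exact if $H^{\bullet,2}=0$.
\end{theo*}

Later developments, such as the theory of higher order connections \cite{FMWconn}, rely on this theorem and inherit its hypotheses.
One would like \eqref{es:jet} to be exact for every exterior algebra, or at least for every maximal one whose forms are projective.
We show that both statements are false, and we determine what is true in their place.

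Our approach is related to Poincar\'e--Birkhoff--Witt (PBW) theory.
When the forms are finitely generated projective, jets are dual to a nonhomogeneous quadratic algebra, and exactness is dual to a PBW property.
PBW theorems for Koszul algebras are found in \cite{BG,PP}, and Positselski \cite{Pos} proves one over a noncommutative base ring under finite projectivity assumptions.
Beyond the Koszul case, Cassidy and Shelton \cite{CS} characterize the PBW property over a field by the regularity of a central element, and \cite{ASS} extends their method to graded rings.
We borrow from \cite{Pos} the algebra obtained by adjoining the differential to $\Om^\bullet$, whose first grade is the extended bimodule of Woronowicz \cite{Wor}.
Since we never dualize, we need no finiteness or projectivity.
A different notion of jet is due to Majid and Sim\~ao \cite{MS}, whose jet modules are sums of symmetric forms by definition.
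In \S\ref{s:frames} we prove such a decomposition for the functors of \cite{FMW}.

\subsection{The setting}
Let $A$ be a unital associative algebra over a commutative ring $\bk$.
An \emph{exterior algebra} is a differential graded algebra $(\Om^\bullet,d)$ with $\Om^0=A$ which is generated by $A$ and $dA$.

\subsubsection{Notation}
We write $\AMod$ and $\ModA$ for the categories of left and right $A$-modules.
An unadorned $\otimes$ is taken over $A$.
We omit the subscript $d$ used in \cite{FMW}, and we write products of forms by juxtaposition.
A statement about functors in which no module is named is asserted for all $E$ in $\AMod$.
We set $S^m=J^m=0$ for $m<0$.

\subsubsection{Symmetric forms and jets}\label{sss:defs}
We recall the definitions of \cite[\S\S2, 6--8]{FMW}.
One has $S^0E=E$ and, for $n\ge1$,
\[
S^nE=\ker\big(\delta\colon \Om^1\otimes S^{n-1}E\to\Om^2\otimes S^{n-2}E\big),
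\qquad \delta(\omega\otimes s)=\omega\cdot ls,
\]
where $l\colon S^mE\to\Om^1\otimes S^{m-1}E$ is the inclusion for $m\ge1$ and is zero for $m=0$.
The same formula makes
\[
C_n^k=\Om^k\otimes S^{n-k}E
\]
into a complex $C_n$, the \emph{Spencer $\delta$-complex}, and $H^{m,k}(E)=H^k(C_{m+k})$.
We have dropped a sign $(-1)^k$ from $\delta$, which does not affect cohomology.
Since $\Om^1\otimes\Om^1\to\Om^2$ is onto, $H^{m,2}=0$ for $m\le 0$.

Let $N_d\subseteq A\otimes_\bk A$ consist of the elements $\sum a_i\otimes b_i$ with $\sum a_ib_i=0$ and $\sum a_i\,db_i=0$.
Then $J^0E=E$, $J^1A=(A\otimes_\bk A)/N_d$, and $J^1E=J^1A\otimes E$.
The maps in the $1$-jet sequence are $\pi^1[a\otimes b]=ab$ and $\iota^1(a\,db)=[a\otimes b-ab\otimes1]$.
For $n\ge2$, the inclusion $l\colon J^nE\to J^1J^{n-1}E$ is the kernel of the composite of $J^1(l)$ with the map
\begin{equation}\label{eq:eth}
J^1J^1F\longrightarrow(\Om^1\otimes F)\oplus(\Om^2\otimes F),\qquad
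[a\otimes b]\otimes[c\otimes e]\longmapsto\big(a\,d(bc)\otimes e,\ da\,d(bc)\otimes e\big)
\end{equation}
for $F=J^{n-2}E$.
Finally, $\pi^n=\pi^1\circ l$, and $\iota^n$ is determined by $l\circ\iota^n=(\iota^1\otimes\iota^{n-1})\circ l$.

\subsection{Main results}
In \S\ref{s:ext} we show that the jets of $\Om^\bullet$ are the symmetric forms of a larger graded algebra $\hOm^\bullet$.
Its Spencer $\delta$-complex $\hC_n$, with cohomology $\hH^{m,k}$, receives a map from $C_n$.
Let $K_n$ be the kernel of this map in positive degrees.

\begin{theo*}[Holonomic jet sequence. Theorem \ref{theo:main} and Corollary \ref{cor:criterion}]
Let $\Om^\bullet$ be any exterior algebra and let $E$ be any left $A$-module.
The jet sequences of order at most $r$ are exact at $E$ if and only if, for all $n\le r$, one has $H^1(K_n)=0$ and the maps
\[
H^2(K_n)\longrightarrow H^{n-2,2}(E),\qquad H^2(C_n/K_n)\longrightarrow\hH^{n-2,2}(E)
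\]
are injective.
If the sequences of order less than $n$ are right exact at $E$, there is an exact sequence
\[
0\to H^1(K_n)\to S^nE\to\ker\pi^n\to H^2(K_n)\to O^n(E)\to\coker\pi^n\to H^3(K_n),
\]
where $O^n(E)$ is the kernel of $H^{n-2,2}(E)\to\hH^{n-2,2}(E)$.
\end{theo*}

When the lower sequences are exact, $K^k_n$ is a quotient of $\Tor_1^A(\Om^k,J^{n-k-1}E)$.
Thus each of the four hypotheses of \cite{FMW} serves to annihilate one term of this sequence.
Other hypotheses do the same.
For instance, if the modules $S^mE$ are flat, then Spencer vanishing at $E$ suffices, with no condition on the $\Om^k$ (Corollary \ref{cor:tor}).

If $\Om^1$ and $\Om^2$ are flat, one can treat each order separately, with no reference to $\Om^3$ or to lower orders.

\begin{theo*}[Exactness in a single order. Theorem \ref{theo:single}]
Let $\Om^1$ and $\Om^2$ be flat in $\ModA$.
Then every jet sequence is left exact.
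For $n\ge2$, the $n$-jet sequence is exact if and only if an explicit map $X^n\to\widehat X^n$, built from the multiplication of $1$-forms, is a pure monomorphism in $\ModA$.
\end{theo*}

For two familiar classes of calculi all four hypotheses are superfluous.

\begin{theo*}[Inner calculi and closed frames. Theorem \ref{theo:frames} and Corollary \ref{cor:frames}]
Suppose that $d$ is the graded commutator with a $1$-form of square zero, or that $\Om^\bullet=\Lambda^\bullet\otimes_{\Lambda^0}A$ for a graded subalgebra $\Lambda^\bullet$ of closed forms.
Then all jet sequences are exact.
\end{theo*}

Finally, we show that these results cannot be replaced by an unconditional statement or by a finite test.

\begin{theo*}[Sharpness. Theorems \ref{theo:flatneeded}, \ref{theo:graphs}, \ref{theo:undecidable}, and Corollary \ref{cor:graded}]\
\begin{enumerate}
\item For each $k\in\{1,2,3\}$ there is an exterior algebra with $H^{\bullet,2}=0$, and with $\Om^j$ projective in $\ModA$ for $j\ne k$, whose $(k+2)$-jet sequence is not exact at $A$.
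\item For each finite set $I$ of integers $n\ge4$ there is a maximal exterior algebra on a finite set whose $n$-jet sequence fails to be exact precisely for $n\in I$.
\item No algorithm decides whether all jet sequences of a given maximal exterior algebra over a rational matrix algebra are exact.
\item Exactness is not determined by the graded algebra underlying $\Om^\bullet$.
\end{enumerate}
\end{theo*}

\subsection{Further work}
Without flatness, our criterion treats the orders $1,\dots,r$ together.
We do not know whether Theorem \ref{theo:single}, which isolates one order, has an analogue for arbitrary exterior algebras.

\section{The extended exterior algebra}\label{s:ext}
\subsection{Adjoining the differential}
\begin{defi}[cf.\ \cite{Pos,Wor}]
The \emph{extended exterior algebra} $\hOm^\bullet$ is the graded $\bk$-algebra generated by $\Om^\bullet$ and an element $\partial$ of degree $1$, subject to
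\[
\partial^2=0,\qquad \partial\omega-(-1)^k\omega\partial=d\omega\quad\text{for }\omega\in\Om^k.
\]
We denote by $\eps$ its odd derivation of degree $-1$ such that $\eps(\Om^\bullet)=0$ and $\eps(\partial)=1$.
\end{defi}

The relations show that $1$ and $\partial$ span $\hOm^\bullet$ as a right $\Om^\bullet$-module.
They form a basis, because the formulas
\[
\omega\cdot(\alpha,\beta)=\big(\omega\alpha-(-1)^k(d\omega)\beta,\ (-1)^k\omega\beta\big),\qquad\partial\cdot(\alpha,\beta)=(0,\alpha)
\]
define an action of $\hOm^\bullet$ on $\Om^\bullet\oplus\Om^\bullet$ in which $\alpha+\partial\beta$ sends $(1,0)$ to $(\alpha,\beta)$.
Thus $\eps(\alpha+\partial\beta)=\beta$, and we have exact sequences of $A$-bimodules
\begin{equation}\label{es:eps}
0\longrightarrow\Om^k\longrightarrow\hOm^k\xrightarrow{\ \eps\ }\Om^{k-1}\longrightarrow0.
\end{equation}
They split in $\ModA$, so they stay exact under $-\otimes F$ for every $F$ in $\AMod$.

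\subsection{Jets as symmetric forms}
\begin{lemma}\label{lemma:jets}
The map $[a\otimes b]\mapsto a\partial b$ is a bimodule isomorphism $J^1A\cong\hOm^1$.
Under this identification, for $n\ge1$,
\[
J^nE=\ker\big(\delta\colon\hOm^1\otimes J^{n-1}E\to\hOm^2\otimes J^{n-2}E\big),\qquad\delta(\omega\otimes\xi)=\omega\cdot l\xi.
\]
Moreover, $\iota^1$ is the inclusion $\Om^1\subseteq\hOm^1$, and $\pi^n=\eps\circ l$.
\end{lemma}
\begin{proof}
We have $a\partial b=\partial ab-(da)b$ and $a\partial b-ab\partial=a\,db$.
Hence $a\otimes b\mapsto a\partial b$ is onto with kernel $N_d$, and it identifies $\iota^1$ and $\pi^1$ with the maps of \eqref{es:eps} for $k=1$.
For $f\in A$ we have $\partial f\partial=-\partial\,df$, so
\[
(a\partial b)(c\partial)=-a\partial\,d(bc)=da\,d(bc)-\partial a\,d(bc).
\]
Therefore the bijection $(\alpha,\omega)\mapsto\omega-\partial\alpha$ identifies \eqref{eq:eth} with the multiplication $\hOm^1\otimes\hOm^1\otimes F\to\hOm^2\otimes F$.
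\end{proof}

\begin{defi}
The \emph{extended Spencer $\delta$-complex} is $\hC^k_n=\hOm^k\otimes J^{n-k}E$, with $\delta(\omega\otimes\xi)=\omega\cdot l\xi$.
We write $\hH^{m,k}(E)=H^k(\hC_{m+k})$.
\end{defi}

It is a complex because $\delta$ commutes with left multiplication by $\hOm^\bullet$ and $\delta\circ l=0$.
By the recursion defining $\iota^m$, the inclusions $\Om^k\subseteq\hOm^k$ and the maps $\iota^{n-k}$ give a morphism of complexes $\iota\colon C_n\to\hC_n$.

\begin{defi}
Let $K_n\subseteq C_n$ be the subcomplex given by $K^0_n=0$ and $K_n^k=\ker(\iota\colon C^k_n\to\hC^k_n)$ for $k\ge1$.
Let $O^n(E)$ be the kernel of the map $H^{n-2,2}(E)\to\hH^{n-2,2}(E)$ induced by $\iota$.
\end{defi}

By \eqref{es:eps}, for $k\ge1$ we have
\begin{equation}\label{eq:K}
K^k_n=\ker\big(\Om^k\otimes S^{n-k}E\longrightarrow\Om^k\otimes J^{n-k}E\big).
\end{equation}
In particular, $K^k_n=0$ for $k\ge n$.

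\section{The holonomic jet sequence}
\subsection{Arbitrary exterior algebras}
\begin{theo}[Homology of the jet sequence]\label{theo:main}
Let $\Om^\bullet$ be an exterior algebra, let $E$ be in $\AMod$, and let $n\ge1$.
Suppose that $S^mE\to J^mE\to J^{m-1}E\to0$ is exact for all $m<n$.
Then, at $E$, there are natural isomorphisms
\begin{align*}
\ker\iota^n&\cong H^1(K_n),\\
\ker\pi^n/\im\iota^n&\cong\ker\big(H^2(K_n)\to H^{n-2,2}(E)\big),\\
\coker\pi^n&\cong\ker\big(H^2(C_n/K_n)\to\hH^{n-2,2}(E)\big),
\end{align*}
and a natural exact sequence
\begin{equation}\label{es:seven}
0\to H^1(K_n)\to S^nE\xrightarrow{\iota^n}\ker\pi^n\to H^2(K_n)\to O^n(E)\to\coker\pi^n\to H^3(K_n).
\end{equation}
\end{theo}
\begin{proof}
Let $C$ and $\hC$ be obtained from $C_n$ and $\hC_n$ by deleting the term of degree $0$, and put $K=K_n$.
Cohomology in degrees at least $2$ is unchanged, while $H^1(C)=S^nE$ and, by Lemma \ref{lemma:jets}, $H^1(\hC)=J^nE$.

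Put $D^k=\Om^k\otimes J^{n-k-1}E$.
Define a complex $Q$ in degrees $k\ge1$ by $Q^k=D^{k-1}\oplus D^k$, with differential $(x,y)\mapsto(y,0)$.
Then $H^1(Q)=D^0=J^{n-1}E$, and $H^k(Q)=0$ for $k\ge2$.
Since $\delta^2=0$, the formula
\[
\Psi(x)=(\eps x,\ \eps\delta x)
\]
defines a morphism of complexes $\Psi\colon\hC\to Q$.
It induces $\pi^n$ on $H^1$.

We claim that $\Psi$ is onto, with kernel $\iota(C)$.
By \eqref{es:eps}, the first component $\eps\colon\hC^k\to D^{k-1}$ is onto, with kernel $\Om^k\otimes J^{n-k}E$.
On this kernel the second component is
\[
\eps\delta(\omega\otimes\xi)=\eps(\omega\cdot l\xi)=(-1)^k\,\omega\otimes\pi^{n-k}\xi.
\]
As $k\ge1$, the hypothesis and the right exactness of $\Om^k\otimes-$ give an exact sequence
\[
\Om^k\otimes S^{n-k}E\longrightarrow\Om^k\otimes J^{n-k}E\longrightarrow D^k\longrightarrow0,
\]
which proves the claim.

We thus have short exact sequences of complexes $0\to K\to C\to C/K\to0$ and $0\to C/K\to\hC\to Q\to0$.
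The second gives the exact sequence
\[
0\to H^1(C/K)\to J^nE\xrightarrow{\pi^n}J^{n-1}E\to H^2(C/K)\to\hH^{n-2,2}(E)\to0.
\]
This yields the third isomorphism and shows that $H^1(C/K)=\ker\pi^n$.
The first short exact sequence then gives
\[
0\to H^1(K)\to S^nE\xrightarrow{\iota^n}\ker\pi^n\to H^2(K)\to H^{n-2,2}(E)\to H^2(C/K)\to H^3(K),
\]
whence the other two isomorphisms.
The preimage in $H^{n-2,2}(E)$ of the submodule $\coker\pi^n\subseteq H^2(C/K)$ is $O^n(E)$.
Restricting the last sequence to these two submodules yields \eqref{es:seven}.
\end{proof}

Induction on the order now gives a criterion with no hypotheses.

\begin{cor}\label{cor:criterion}
Let $\Om^\bullet$ be an exterior algebra and let $E$ be in $\AMod$.
The jet sequences of order at most $r$ are exact at $E$ if and only if, for all $1\le n\le r$, one has $H^1(K_n)=0$ and the maps $H^2(K_n)\to H^{n-2,2}(E)$ and $H^2(C_n/K_n)\to\hH^{n-2,2}(E)$ are injective.
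\end{cor}

\begin{cor}\label{cor:tor}
Suppose that $\Tor^A_1(\Om^k,S^mE)=0$ whenever $1\le k\le3$ and $k+m<r$.
Then the jet sequences of order at most $r$ are exact at $E$ if and only if $H^{m,2}(E)\to\hH^{m,2}(E)$ is injective for $1\le m\le r-2$.
In particular, they are exact if these $H^{m,2}(E)$ vanish.
\end{cor}
\begin{proof}
Let $n\le r$ and suppose that the sequences of order less than $n$ are exact at $E$.
For $1\le k\le3$, by \eqref{eq:K}, the module $K^k_n$ is a quotient of $\Tor^A_1(\Om^k,J^{n-k-1}E)$.
The latter vanishes, since $J^{n-k-1}E$ is an iterated extension of the $S^mE$ with $k+m<n$.
By \eqref{es:seven}, the $n$-jet sequence is left exact at $E$ and $\coker\pi^n\cong O^n(E)$.
Both implications follow by induction.
\end{proof}

\begin{rmk}
If $\Om^1$, $\Om^2$, and $\Om^3$ are flat in $\ModA$, we recover \cite[Corollary 8.31]{FMW}.
The hypothesis of Corollary \ref{cor:tor} also holds, whatever the right module structures may be, if all $S^mE$ are flat in $\AMod$.
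By induction on $m$, this is so for flat $E$ in each of the following cases.
\begin{enumerate}
\item $\Om^1$ is flat in $\AMod$ and $A$ has weak global dimension at most $1$, since submodules of flat modules are then flat.
\item $\Om^1$ and $\Om^2$ are flat in $\AMod$ and $A$ has weak global dimension at most $2$, since kernels of maps of flat modules are then flat.
\item All $\Om^k$ are flat in $\AMod$ and $C_m$ is acyclic for all $m\ge1$, since $S^mE$ is then the first term of a finite exact sequence whose other terms are flat.
\end{enumerate}
\end{rmk}

\subsection{Exactness in a single order}
For $n\ge2$, let
\[
\mu=(\mu_i)_i\colon(\Om^1)^{\otimes n}\longrightarrow Y^n=\bigoplus_{i=1}^{n-1}(\Om^1)^{\otimes(i-1)}\otimes\Om^2\otimes(\Om^1)^{\otimes(n-i-1)},
\]
where $\mu_i$ multiplies the factors in positions $i$ and $i+1$, and put $X^n=\coker\mu$.
Define $\hmu$, $\widehat Y^n$, and $\widehat X^n$ in the same way from $\hOm^\bullet$.

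If $\Om^1$ and $\Om^2$ are flat in $\ModA$, then so are $\hOm^1$ and $\hOm^2$, by \eqref{es:eps}.
Tensoring by these four modules preserves kernels, so induction on $n$ gives
\begin{equation}\label{eq:intersection}
S^nE=\ker(\mu\otimes E),\qquad J^nE=\ker(\hmu\otimes E).
\end{equation}
Let $\eps_j$ denote $\eps$ applied in position $j$.
The semiholonomic jet module $J^{[n]}E\subseteq(\hOm^1)^{\otimes n}\otimes E$ is the equalizer of $\eps_1,\dots,\eps_n$.
We use the following result from \cite[\S5.3]{FMW}: if $\Om^1$ is flat in $\ModA$, then $\eps_1\colon J^{[n]}E\to J^{[n-1]}E$ is onto, with kernel $(\Om^1)^{\otimes n}\otimes E$.

\begin{theo}\label{theo:single}
Let $\Om^1$ and $\Om^2$ be flat in $\ModA$.
For all $n\ge2$ and all $E$ in $\AMod$ there is a natural exact sequence
\[
0\longrightarrow S^nE\xrightarrow{\ \iota^n\ }J^nE\xrightarrow{\ \pi^n\ }J^{n-1}E\longrightarrow X^n\otimes E\longrightarrow\widehat X^n\otimes E.
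\]
Hence the $n$-jet sequence is exact if and only if $X^n\to\widehat X^n$ is a pure monomorphism in $\ModA$.
\end{theo}
\begin{proof}
Let $k_1,\dots,k_s\in\{1,2\}$.
By \eqref{es:eps}, flatness, and induction on $s$, the module $\Om^{k_1}\otimes\dots\otimes\Om^{k_s}\otimes E$ embeds in $\hOm^{k_1}\otimes\dots\otimes\hOm^{k_s}\otimes E$ as the common kernel of the $s$ maps which apply $\eps$ to one factor.
In particular, the two-term complex $\mu\otimes E$ is a subcomplex of $\hmu\otimes E$.
By \eqref{eq:intersection} and the snake lemma, we obtain an exact sequence
\[
0\to S^nE\to J^nE\to L/\big((\Om^1)^{\otimes n}\otimes E\big)\to X^n\otimes E\to\widehat X^n\otimes E,
\]
where $L$ consists of those $t\in(\hOm^1)^{\otimes n}\otimes E$ for which $\hmu t\in Y^n\otimes E$.

Thus $t\in L$ if and only if each $\hmu_it$ is annihilated by $\eps$ on each of its factors.
On the factor $\hOm^2$ we obtain $\eps_it-\eps_{i+1}t$, because $\eps$ is an odd derivation.
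These expressions vanish for all $i$ precisely when $t\in J^{[n]}E$.
The same computation shows that $J^mE\subseteq J^{[m]}E$ for all $m$.
For $t\in J^{[n]}E$, applying $\eps$ to a factor of $\hmu_it$ on the left of $\hOm^2$ gives $\hmu_{i-1}\eps_1t$, and applying it to a factor on the right gives $\hmu_i\eps_1t$.
These all vanish precisely when $\eps_1t\in J^{n-1}E$.
Hence $L$ is the preimage of $J^{n-1}E$ under $\eps_1\colon J^{[n]}E\to J^{[n-1]}E$.
By the result quoted above, $\eps_1$ identifies the middle quotient with $J^{n-1}E$.
\end{proof}

\section{Inner calculi and closed frames}\label{s:frames}
In this section we assume neither flatness nor any vanishing of cohomology.

\begin{theo}\label{theo:frames}
Let $B\subseteq A$ be a subalgebra.
For $k=1,2$, let $\Lambda^k\subseteq\Om^k$ be a $B$-subbimodule such that multiplication $\Lambda^k\otimes_BA\to\Om^k$ is bijective, and assume that $\Lambda^1\Lambda^1\subseteq\Lambda^2$.
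Suppose that $\theta\in\Om^1$ satisfies
\[
d\theta=\theta^2,\qquad db=\theta b-b\theta,\qquad d\lambda=\theta\lambda+\lambda\theta\qquad(b\in B,\ \lambda\in\Lambda^1).
\]
Then there are natural $B$-linear isomorphisms $J^nE\cong\bigoplus_{m=0}^nS^mE$ under which $\iota^n$ includes the last summand and $\pi^n$ forgets it.
In particular, all jet sequences are exact.
\end{theo}
\begin{proof}
Put $\tau=\partial-\theta$.
The hypotheses say that $\tau^2=0$, that $\tau$ commutes with $B$, and that $\tau$ anticommutes with $\Lambda^1$.
For $F$ in $\AMod$ we have $B$-linear decompositions
\[
\hOm^1\otimes F=(\tau\otimes F)\oplus(\Lambda^1\otimes_BF),\qquad
\hOm^2\otimes F=\tau(\Lambda^1\otimes_BF)\oplus(\Lambda^2\otimes_BF).
\]
We construct the isomorphisms by induction, in such a way that
\begin{equation}\label{eq:split}
l(s_0,\dots,s_n)=\tau\otimes(s_0,\dots,s_{n-1})+(ls_1,\dots,ls_n),
\end{equation}
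where $ls_m\in\Om^1\otimes S^{m-1}E=\Lambda^1\otimes_BS^{m-1}E$.
The case $n=0$ is trivial.

Given the case $n$, an element of $\hOm^1\otimes J^nE$ is uniquely of the form
\[
x=\tau\otimes(s_0,\dots,s_n)+(\omega_0,\dots,\omega_n),\qquad s_m\in S^mE,\quad\omega_m\in\Lambda^1\otimes_BS^mE.
\]
By \eqref{eq:split} and the properties of $\tau$,
\[
\delta x=\tau\,(ls_1-\omega_0,\dots,ls_n-\omega_{n-1})+(\delta\omega_1,\dots,\delta\omega_n).
\]
Since $\delta l=0$, this vanishes if and only if $\omega_m=ls_{m+1}$ for $m<n$ and $\delta\omega_n=0$.
The last condition means that $\omega_n=ls_{n+1}$ for a unique $s_{n+1}\in S^{n+1}E$.
By Lemma \ref{lemma:jets}, the map $x\mapsto(s_0,\dots,s_{n+1})$ is the required isomorphism for $n+1$.
The descriptions of $\pi^n=\eps l$ and of $\iota^n$ follow from \eqref{eq:split}.
\end{proof}

\begin{cor}\label{cor:frames}
All jet sequences are exact in each of the following cases.
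\begin{enumerate}
\item The differential is the graded commutator with some $\theta\in\Om^1$ such that $\theta^2=0$.
In this case $J^n\cong\bigoplus_{m\le n}S^m$ as endofunctors of $\AMod$.
\item There is a graded subalgebra $\Lambda^\bullet\subseteq\ker d$ such that multiplication $\Lambda^\bullet\otimes_{\Lambda^0}A\to\Om^\bullet$ is bijective.
\end{enumerate}
\end{cor}
\begin{proof}
Take $B=A$ and $\Lambda^k=\Om^k$ in the first case, and $B=\Lambda^0$ and $\theta=0$ in the second.
\end{proof}

The first case includes the Woronowicz exterior algebra of every bicovariant calculus on a finite group (cf.\ \cite[\S1.7]{BM}).
The second includes the standard calculi on quantum planes and noncommutative tori.
The next example shows that Spencer vanishing is not necessary for exactness.

\begin{eg}
Let $\Om^\bullet$ be the de Rham algebra of $A=\Q[x_1,\dots,x_4]$ modulo the ideal generated by $dx_1dx_2+dx_3dx_4$.
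The forms with constant coefficients satisfy Corollary \ref{cor:frames}(2), so all jet sequences are exact.
The modules $\Om^1,\Om^2,\Om^3$ are free of ranks $4,5,0$, and $S^nA$ is free of some rank $s_n$.
If $H^{\bullet,2}(A)$ vanished, we would have $s_n=4s_{n-1}-5s_{n-2}$.
This gives the ranks $1,4,11,24,41,44,-29$, which is absurd.
\end{eg}

\section{The r\^ole of flatness}
\subsection{Necessary conditions}
We first show that a weak form of each flatness hypothesis is forced by exactness.

\begin{defi}
A right $A$-module $M$ is \emph{$d$-flat} if $M\otimes\iota^1\colon M\otimes\Om^1\otimes E\to M\otimes J^1E$ is injective for all $E$ in $\AMod$.
\end{defi}

\begin{rmk}\label{rmk:connection}
This says that $0\to M\otimes\Om^1\to M\otimes\hOm^1\to M\to0$ is pure exact in $\ModA$.
The splittings of this sequence are the maps $m\mapsto m\otimes\partial+\nabla m$ with $\nabla(ma)=(\nabla m)a+m\otimes da$, that is, they correspond to right connections.
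Hence flat modules and modules with a right connection are $d$-flat.
A pure exact sequence with finitely presented quotient splits, so a finitely presented $d$-flat module has a right connection.
\end{rmk}

\begin{prop}\label{prop:necessary}
Let $k\in\{1,2,3\}$.
Suppose that $\Om^j$ is flat in $\ModA$ and $H^{j,2}=0$ for $1\le j<k$.
Then the $(k+1)$-jet sequence is exact at $E$ if and only if $\Om^k\otimes\Om^1\otimes E\to\Om^k\otimes J^1E$ is injective.
In particular, it is exact if and only if $\Om^k$ is $d$-flat.
\end{prop}
\begin{proof}
The jet sequences of order at most $k$ are exact by Corollary \ref{cor:tor}.
By \eqref{eq:K}, the complex $K_{k+1}$ is concentrated in degree $k$, where it is the kernel of the map in the statement.
Moreover, $O^{k+1}(E)=0$.
Thus \eqref{es:seven} proves the cases $k=1,2$, as well as sufficiency for $k=3$.

Let $k=3$ and suppose that $\pi^4$ is onto at $E$.
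By \eqref{eq:intersection} we have $J^4E\subseteq J^3(J^1E)$.
On this submodule, $J^3(\pi^1)=\eps_4$ agrees with $\eps_1=\pi^4$.
Hence every $s\in S^3E\subseteq J^3E$ is of the form $J^3(\pi^1)\eta$ with $\eta\in J^3(J^1E)$.
The element $\pi^3\eta$ is annihilated by $J^2(\pi^1)$.
As $J^2$ is left exact by \eqref{eq:intersection}, it comes from $J^2(\Om^1\otimes E)$, and so it lifts to some $\eta'\in J^3(\Om^1\otimes E)$.
Then $\eta-J^3(\iota^1)\eta'$ lies in $\ker\pi^3=S^3(J^1E)$ and maps to $s$.
Thus $S^3(\pi^1)$ is onto.

Since $H^{1,2}=0$, the sequence of functors
\begin{equation}\label{es:three}
0\longrightarrow S^3\longrightarrow\Om^1\otimes S^2\longrightarrow\Om^2\otimes S^1\longrightarrow\Om^3\otimes S^0\longrightarrow0
\end{equation}
is exact.
The functor $S^2$ is exact, being the kernel of an epimorphism of exact functors, so the two middle functors in \eqref{es:three} are exact.
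Apply them to the $1$-jet sequence of $E$.
The snake lemma gives $\ker(\Om^3\otimes\iota^1)\cong\coker S^3(\pi^1)=0$.
\end{proof}

On affine varieties this gives a converse to the theorem of \cite{FMW}.

\begin{cor}
Let $A$ be a reduced finitely generated commutative $\mathbb{C}$-algebra, and let $\Om^\bullet$ be an exterior algebra whose first order calculus is that of K\"ahler differentials.
The $2$-jet sequence is exact if and only if $A$ is smooth.
If $H^{\bullet,2}=0$, then all jet sequences are exact if and only if $\Om^1$, $\Om^2$, and $\Om^3$ are flat.
\end{cor}
\begin{proof}
A finitely generated $d$-flat module $M$ has a connection by Remark \ref{rmk:connection}.
So does its pullback to any smooth curve, which is therefore locally free \cite[Proposition 8.8]{Katz}.
Any two closed points of an irreducible component of $\operatorname{Spec}A$ lie in the image of a connected smooth curve.
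Hence $M$ has locally constant fiber dimension, and it is projective since $A$ is reduced.
Now apply Proposition \ref{prop:necessary} for $k=1,2,3$ in turn, and Corollary \ref{cor:tor} for the converse.
For the first assertion, recall that in characteristic zero $A$ is smooth if and only if $\Om^1$ is projective.
\end{proof}

For general $A$, flatness corresponds to a conclusion stronger than the exactness of the sequences.
The argument is modelled on Drinfeld's Koszul deformation principle (cf.\ \cite[Chapter 6]{PP}).

\begin{prop}
Suppose that $H^{\bullet,2}=0$.
Then $\Om^1$, $\Om^2$, and $\Om^3$ are flat in $\ModA$ if and only if all jet sequences are exact and all $J^n$ are exact functors.
In this case $J^n\cong J^nA\otimes-$ on the whole of $\AMod$.
\end{prop}
\begin{proof}
In a short exact sequence of additive functors, if two terms are exact functors, then so is the third.
Assume flatness, let $n\ge2$, and suppose that $S^m$ is exact for $m<n$.
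Let $Z$ be the image of $\Om^1\otimes S^{n-1}\to\Om^2\otimes S^{n-2}$.
As a quotient of an exact functor, $Z$ preserves epimorphisms.
It is also the kernel of $\Om^2\otimes S^{n-2}\to\Om^3\otimes S^{n-3}$, so it is left exact.
Hence $Z$ is exact, and so is $S^n$.
The jet sequences are exact by Corollary \ref{cor:tor}, so each $J^n$ is exact.
Since $J^n$ preserves direct sums, it is isomorphic to $J^nA\otimes-$.

Conversely, the jet sequences show that each $S^n$ is exact.
The identity $S^1=\Om^1\otimes-$, the sequence $0\to S^2\to\Om^1\otimes S^1\to\Om^2\otimes S^0\to0$, and \eqref{es:three} then give the flatness of $\Om^1$, $\Om^2$, and $\Om^3$, in this order.
\end{proof}

\subsection{Explicit examples}
Let $\bk$ be a field.
For $k=1,2,3$ we give an exterior algebra with $H^{\bullet,2}=0$ in which all $\Om^j$ with $j\ne k$ are finitely generated projective.

\begin{eg}[$k=1$, cf.\ {\cite[\S3.2]{FMW}}]\label{eg:1}
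Let $A=\bk[t]/(t^2)$, $\Om^1=(A/(t))\,dt$, and $\Om^j=0$ for $j\ge2$.
Trivially $H^{\bullet,2}=0$.
\end{eg}

\begin{eg}[$k=2$]\label{eg:2}
Let $\Om^\bullet$ be the de Rham algebra of $A=\bk[t,y]$ modulo $t\,dt\,dy$.
Then $\Om^1$ is free, $\Om^2\cong A/(t)$, and $\Om^3=0$.
For a symmetric form $s$, write $ls=dt\otimes s_t+dy\otimes s_y$.
A pair $a,b\in S^mE$ is of the form $(s_t,s_y)$ with $s\in S^{m+1}E$ if and only if $a_y-b_t\in tS^{m-1}E$.
It follows by induction that $s\mapsto s_y$ maps $S^{m+1}E$ onto $S^mE$: given $b$, choose $a$ with $a_y=b_t$.
Since $\delta(dt\otimes s)=dt\,dy\otimes s_y$, we obtain $H^{\bullet,2}=0$.
\end{eg}

\begin{eg}[$k=3$]\label{eg:3}
Consider the quiver with seven vertices $o,p_1,p_2,q_1,q_2,q_3,w$ and arrows
\[
\alpha_i\colon o\to p_i,\qquad\beta_{ij}\colon p_i\to q_j,\qquad\gamma_j\colon q_j\to w\qquad(i=1,2,\ j=1,2,3).
\]
Let $\Lambda^\bullet$ be its path algebra over $\bk[t]$, with paths composed from left to right, modulo the relations
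\[
\sum_i\alpha_i\beta_{ij}=0,\qquad\sum_j\beta_{ij}\gamma_j=0,\qquad\alpha_1\beta_{11}=0,\qquad\beta_{11}\gamma_1=t\beta_{12}\gamma_2.
\]
Put $A=\Lambda^0=\bk[t]^7$.
The modules $\Lambda^1$ and $\Lambda^2$ are free over $\bk[t]$, hence projective over $A$.
In degree $3$, the first two families of relations leave $\alpha_1\beta_{11}\gamma_1$ and $\alpha_1\beta_{12}\gamma_2$ as free generators, and the last two relations then give $\Lambda^3\cong\bk[t]/(t)$.

Let $\Om^\bullet=\Lambda^\bullet\oplus A\,dt$, where $dt$ has degree $1$, commutes with $A$, and annihilates all forms of positive degree on both sides.
The sum $\theta$ of all arrows satisfies $\theta^2=0$.
Let $d$ be the sum of the graded commutator with $\theta$ and of the derivation which sends $a\in A$ to $a'(t)\,dt$ and vanishes in positive degrees.
These two derivations square to zero and both their composites vanish, so $d^2=0$.
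The differential of $t$ is $dt$, and an arrow $x\to y$ equals $e_x\,de_y$, where $e_x$ and $e_y$ are the vertex idempotents.
Thus $\Om^\bullet$ is an exterior algebra.

Let $S^j_\Lambda$ denote the symmetric forms of the graded algebra $\Lambda^\bullet$, defined as in \S\ref{sss:defs}.
Put $F_0=E$ and $F_r=dt\otimes S^{r-1}E$ for $r\ge1$.
Since products with $dt$ vanish, induction gives $S^mE=\bigoplus_{j+r=m}S_\Lambda^j(F_r)$.
Accordingly, in positive degrees $C_n$ is the direct sum of $F_n$, placed in degree $1$, and of Spencer $\delta$-complexes of $\Lambda^\bullet$ at the modules $F_r$.
For $\Lambda^\bullet$ we have $H^{0,2}=H^{1,2}=0$, because it is a quadratic algebra.
For $j\ge2$ we have $\Lambda^2\otimes S_\Lambda^jF\subseteq\Lambda^2\otimes(\Lambda^1)^{\otimes j}\otimes F=0$, because there are no paths of length $4$.
Hence $H^{\bullet,2}=0$ for $\Om^\bullet$.
\end{eg}

The following construction moves a failure of exactness from a cyclic module to the algebra itself.

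\begin{lemma}\label{lemma:onepoint}
Let $E=A\theta$ be a cyclic module.
There is an exterior algebra $\Om'^\bullet$ over $A'=A\times\bk$ such that $\Om'^1=\Om^1\oplus E$, with $E$ regarded as an $(A,\bk)$-bimodule, and $\Om'^j=\Om^j$ for $j\ge2$.
If $H^{\bullet,2}=0$ for $\Om^\bullet$, then the same holds for $\Om'^\bullet$.
For $n\ge1$, the $n$-jet sequence of $E$ is a direct summand of the $(n+1)$-jet sequence of $A'$.
\end{lemma}
\begin{proof}
Let all products of $E$ with forms of positive degree be zero.
Extend $d$ by zero on $E$ and on $\bk$, and let $d'$ be the sum of $d$ and the graded commutator with $\theta$.
Then $d'^2=0$.
For $f=(0,1)$ and $a\in A$ we have $d'f=\theta$ and $d'a=da-a\theta$, so this is an exterior algebra.
On $A$-modules its symmetric forms, jets, and Spencer $\delta$-complexes are those of $\Om^\bullet$.

Every $A'$-module is the sum of an $A$-module and copies of $P=A'f$.
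We have $\Om'^1\otimes_{A'}P=E$ and $\Om'^j\otimes_{A'}P=0$ for $j\ge2$.
Therefore $S'^{n+1}P=S^nE$ for $n\ge0$ and $C'_{n+1}(P)=C_n(E)$ for $n\ge1$.
This proves the assertion on cohomology.

In the extended algebra of $\Om'^\bullet$ put $\partial=\partial'-\theta$.
It has square zero and its graded commutator is $d$.
Hence $\hOm'^1\otimes_{A'}P=E\oplus(\partial\otimes P)$ and $\hOm'^2\otimes_{A'}P=\partial E$.
Let $p\colon J^mE\to E$ denote the composite of the jet projections.
We claim that $J'^nP=J^{n-1}E\oplus P$ for $n\ge1$, with
\[
l(\xi,\lambda)=(l\xi,\ p\xi,\ \partial\otimes\lambda)\in(\hOm^1\otimes J^{n-2}E)\oplus E\oplus(\partial\otimes P).
\]
This is clear for $n=1$.
If it holds for $n$, then on $\hOm'^1\otimes_{A'}J'^nP$ we have
\[
\delta(\eta,e,\partial\otimes\lambda)=\big(\delta\eta,\ \partial(p\eps\eta-e)\big)\in(\hOm^2\otimes J^{n-2}E)\oplus\partial E.
\]
The kernel is given by $\eta=l\xi$ and $e=p\xi$ with $\xi\in J^nE$, which proves the claim.
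It follows that the $(n+1)$-jet sequence of $P$ is the direct sum of the $n$-jet sequence of $E$ and the identity of $P$.
\end{proof}

\begin{theo}\label{theo:flatneeded}
For each $k\in\{1,2,3\}$ there is an exterior algebra such that $H^{\bullet,2}=0$, the module $\Om^j$ is finitely generated projective in $\ModA$ for all $j\ne k$, and the $(k+2)$-jet sequence is not exact at $A$.
\end{theo}
\begin{proof}
Take Example \ref{eg:1}, \ref{eg:2}, or \ref{eg:3}, respectively.
Let $E=\bk e$ be the one-dimensional module at $t=0$, at $t=y=0$, or at $t=0$ over the vertex $w$, respectively.
In each case $\Om^k$ has a generator $m$ with $mt=0$, and $m\otimes dt\otimes e$ is nonzero in $\Om^k\otimes\Om^1\otimes E$.
Its image in $\Om^k\otimes J^1E$ is
\[
m\otimes(\partial t-t\partial)\otimes e=m\otimes\partial\otimes te-mt\otimes\partial\otimes e=0.
\]
By Proposition \ref{prop:necessary}, the $(k+1)$-jet sequence is not exact at $E$.
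Now apply Lemma \ref{lemma:onepoint}.
\end{proof}

\section{The r\^ole of the Spencer $\delta$-cohomology}
In this section $A$ is semisimple, so that all modules are projective.
The exterior algebra is always the \emph{maximal} one for its first order calculus, unless stated otherwise.
It is the quotient of the tensor algebra of $\Om^1$ by the ideal generated by
\[
S^2A=\Big\{\sum da_i\otimes db_i\ \Big|\ \sum a_i\otimes b_i\in N_d\Big\},
\]
cf.\ \cite[\S6.2.1]{FMW}.
This algebra is quadratic, so $H^{1,2}=0$, and the jet sequences of order at most $3$ are exact.
By Theorem \ref{theo:single} and semisimplicity, the $n$-jet sequence is exact if and only if $\pi^n\colon J^nA\to J^{n-1}A$ is onto.

\begin{lemma}\label{lemma:max}
The bimodule $J^2A\subseteq\hOm^1\otimes\hOm^1$ is generated by $\partial\otimes\partial$, and for $n\ge2$ we have
\[
J^nA=\bigcap_{i=0}^{n-2}(\hOm^1)^{\otimes i}\otimes J^2A\otimes(\hOm^1)^{\otimes(n-i-2)}.
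\]
\end{lemma}
\begin{proof}
The bimodule generated by $\partial\otimes\partial$ lies in $J^2A$ and maps onto $J^1A$.
It contains $\ker\pi^2=S^2A$ by the following computation, cf.\ \cite[Proposition 7.3]{FMW}.
For $\sum a_i\otimes b_i\in N_d$ we have $\sum a_ib_i=0$ and $\sum a_i\partial b_i=0$, whence
\[
\sum da_i\otimes db_i=\sum(\partial a_i-a_i\partial)\otimes(\partial b_i-b_i\partial)=-\sum a_i(\partial\otimes\partial)b_i.
\]
The formula for $J^nA$ follows from \eqref{eq:intersection}, since all tensor products are exact.
\end{proof}

\subsection{Finite sets}
Let $A$ be the algebra of functions from a finite set to a field $\bk$.
A directed graph on this set, without loops or multiple edges, defines a first order calculus: $N_d$ is spanned by the $e_x\otimes e_y$ such that $x\ne y$ and there is no edge $x\to y$.

Call $(x_0,\dots,x_m)$ an \emph{$m$-walk} if each step is an edge $x_i\to x_{i+1}$ or a pause $x_i=x_{i+1}$.
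Let $\Pi_m$ be the set of $m$-walks modulo the equivalence relation generated by changing one vertex other than $x_0$ and $x_m$.

\begin{prop}\label{prop:walks}
The $m$-jet sequence is exact if and only if the map $\Pi_{m-1}\to\Pi_m$ which repeats the first vertex is injective.
\end{prop}
\begin{proof}
The elements $e_x\partial e_y$, for $(x,y)$ a $1$-walk, form a basis of $\hOm^1$.
Hence $(\hOm^1)^{\otimes m}$ is the space of functions on $m$-walks, and $\partial\otimes\partial$ is the constant function $1$.
By Lemma \ref{lemma:max}, $J^2A$ consists of the functions which depend only on the endpoints, and $J^mA$ is the space of functions on $\Pi_m$.
The map $\pi^m=\eps_1$ is the pullback along $\Pi_{m-1}\to\Pi_m$.
\end{proof}

\begin{theo}\label{theo:graphs}
For every finite set $I$ of integers $n\ge4$ there is a finite directed graph whose $n$-jet sequence fails to be exact precisely for $n\in I$.
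For $I=\{n\}$ it can be chosen with $2n-2$ vertices.
\end{theo}
\begin{proof}
Taking disjoint unions, it suffices to treat $I=\{n\}$.
Consider the graph formed by two directed paths
\[
x\to u_1\to\dots\to u_{n-2}\to y,\qquad x\to v_1\to\dots\to v_{n-2}\to y,
\]
and the rungs $u_i\to v_i$.
Changing one vertex of a walk either moves a pause or performs one of the exchanges
\[
(u_i,u_{i+1},v_{i+1})\leftrightarrow(u_i,v_i,v_{i+1}),\qquad
(x,u_1,v_1)\leftrightarrow(x,v_1),\qquad
(u_{n-2},v_{n-2},y)\leftrightarrow(u_{n-2},y),
\]
where the shorter side is padded with a pause.

A walk uses at most one rung, and the first exchange shows that $m$-walks with the same endpoints which use a rung are equivalent.
If the endpoints are not $(x,y)$, there is at most one path which uses no rung.
When $m$-walks of both kinds exist, the second or third exchange connects them.
Hence such endpoints carry at most one class in each $\Pi_m$.

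From $x$ to $y$ there are two paths of length $n-1$, and the paths through a rung have length $n$.
The two short paths differ in $n-2\ge2$ vertices.
Thus these endpoints carry no class for $m<n-1$, two classes for $m=n-1$, and one class for $m\ge n$.
Now apply Proposition \ref{prop:walks}.
\end{proof}

\subsection{Matrix algebras}
Let $A=M_N(\Q)$.
Let $G$ be a vector space with an element $c$ and an injective linear map $\rho\colon G\to A$ such that $\rho(c)=1$.
Put
\begin{equation}\label{eq:matrixcalc}
\Om^1=\Hom_\Q(G/\Q c,A),\qquad(da)(g)=\rho(g)a-a\rho(g).
\end{equation}
Since $A$ is central simple, for any finite-dimensional space $G'$ the subbimodule of $\Hom_\Q(G',A)$ generated by a family of maps consists of all maps vanishing on their common kernel.
The common kernel of the maps $da$ is $\Q c$, so \eqref{eq:matrixcalc} is a first order calculus.

Let $R\subseteq G\otimes_\Q G$ be the kernel of $g\otimes h\mapsto\rho(g)\rho(h)$.
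Let $U=\bigoplus_nU_n$ be the quotient of the tensor algebra of $G$ by the ideal generated by $R$.
The element $c$ is central in $U$.
In this setting exactness becomes the regularity condition of \cite[Theorem 1.3]{CS}.

\begin{lemma}\label{lemma:regular}
The $n$-jet sequence is exact if and only if multiplication by $c$ is injective on $U_{n-1}$.
\end{lemma}
\begin{proof}
Sending $\partial$ to $\rho$ identifies $\hOm^1$ with $\Hom_\Q(G,A)$, and $\eps$ with evaluation at $c$.
Then $(\hOm^1)^{\otimes n}=\Hom_\Q(G^{\otimes_\Q n},A)$, and $\partial\otimes\partial$ has kernel $R$.
By Lemma \ref{lemma:max}, $J^nA=\Hom_\Q(U_n,A)$, and $\pi^n$ is the transpose of $c\colon U_{n-1}\to U_n$.
\end{proof}

Undecidable properties of finitely presented graded algebras go back to Anick \cite{Anick}, and the next construction is in the same spirit.
We use Paterson's matrix encoding \cite{Paterson} of Post's correspondence problem.
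We also use Bergman's diamond lemma \cite[Theorem 1.2]{Bergman} in the following form.
Consider monic relations in a free algebra over a commutative ring, with words ordered by length and then lexicographically.
Suppose that for each overlap or inclusion of leading words, the difference of the two reductions is a combination of multiples of relations whose leading words are smaller than the ambiguous word.
Then the irreducible words form a basis of the quotient.

\begin{theo}\label{theo:undecidable}
There is no algorithm which, given $N$ and a first order calculus on $M_N(\Q)$, decides whether all jet sequences of its maximal exterior algebra are exact.
\end{theo}
\begin{proof}
\emph{Step 1: an undecidable problem.}
Let $M_1,\dots,M_r\in GL_3(\Q)$, let $0\ne v\in\Q^3$, and let $u$ be a nonzero linear form on $\Q^3$.
For a possibly empty word $w=i_1\cdots i_m$, put $v_w=M_{i_m}\cdots M_{i_1}v$.
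We recall why it is undecidable whether
\begin{equation}\label{eq:nonvanishing}
u(v_w)\ne0\quad\text{for all words }w.
\end{equation}
Given pairs $(g_i,h_i)$ of nonempty words in the digits $1$ and $2$, it is undecidable whether $g_{i_0}\cdots g_{i_m}=h_{i_0}\cdots h_{i_m}$ for some nonempty sequence of indices \cite{Post}.
Read the words as decimal integers, and put
\[
M_i(\alpha,\beta,\gamma)=\big(10^{|g_i|}\alpha+g_i\gamma,\ 10^{|h_i|}\beta+h_i\gamma,\ \gamma\big),\qquad u(\alpha,\beta,\gamma)=\alpha-\beta.
\]
A solution beginning with $i_0$ exists if and only if \eqref{eq:nonvanishing} fails for $v=M_{i_0}(0,0,1)$.
Since short words can be tested directly, we may assume from now on that $u(v_w)\ne0$ for $|w|\le2$.

\emph{Step 2: a quadratic algebra.}
Choose a basis $y_1,y_2,y_3$ of $\Q^3$ with $u(y_1)=u(y_2)=0$ and $u(y_3)=1$.
Let $G\supseteq\Q^3$ have the basis $c,p,q,a_1,\dots,a_r,y_1,y_2,y_3,z_1,z_2$.
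Let $U$ be generated by $G$, subject to $c$ being central and to
\[
y_ja_i=a_i(M_iy_j)\quad(j=1,2,3),\qquad y_jq=cz_j\quad(j=1,2),\qquad pv=0.
\]
Writing $a_w=a_{i_1}\cdots a_{i_m}$, we have $pa_wv_w=pva_w=0$ in $U$.
We claim that multiplication by $c$ is injective on $U$ if and only if \eqref{eq:nonvanishing} holds.

Suppose that $u(v_w)=0$.
Write $v_w=\lambda_1y_1+\lambda_2y_2\ne0$ and put $z=\lambda_1z_1+\lambda_2z_2$.
Then $c\,pa_wz=pa_wv_wq=0$.
On the other hand $pa_wz\ne0$, because the quotient of $U$ by $c,y_1,y_2,y_3$ is the free algebra on the remaining generators.

Suppose instead that \eqref{eq:nonvanishing} holds.
Regard $U$ as an algebra over $\Q[c]$, order the generators so that $y_3>y_2>y_1$ are the largest, and add the redundant relations $pa_wv_w=0$.
After rescaling, the relations are monic, with leading words
\[
y_ja_i,\qquad y_1q,\qquad y_2q,\qquad pa_wy_3.
\]
The only ambiguities are the overlaps $pa_wy_3a_i$.
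In the free algebra we have
\[
(pa_wv_w)a_i-pa_w\big(v_wa_i-a_i(M_iv_w)\big)=pa_{wi}v_{wi}.
\]
This expresses the difference of the two reductions through multiples of relations with leading words $pa_wy_1a_i$, $pa_wy_2a_i$, and $pa_wa_iy_3$, all of which are smaller than $pa_wy_3a_i$.
By the diamond lemma, $U$ is a free $\Q[c]$-module.
This proves the claim.

\emph{Step 3: realization by matrices.}
We no longer assume \eqref{eq:nonvanishing}.
The algebra $U/(c-1)$ is graded by giving $z_1,z_2$ weight $2$ and the other remaining generators weight $1$.
Let $B$ be its quotient by all elements of weight at least $5$.
This is a finite-dimensional algebra which can be computed from the data.

The relations $pa_wv_w$ of weight at most $4$ are those with $|w|\le2$, and these have leading word $pa_wy_3$ by Step 1.
Apply the diamond lemma to these relations, the other defining relations, and the words of weight at least $5$.
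Ambiguities of weight at most $4$ are resolved as in Step 2, and all others reduce to zero.
Hence the irreducible words of weight at most $4$ form a basis of $B$.

The space $U_2$ is spanned by the elements $c^{2-|x|}x$, where $x$ is an irreducible word of length $|x|\le2$.
These have weight at most $4$, so they map to distinct basis elements of $B$.
Thus $U_2\to B$ is injective, and so is $G\to B$.
Let $A=\End_\Q(B)$, and let $\rho\colon G\to A$ be given by left multiplication.
Then $\rho$ is injective, $\rho(c)=1$, and $R$ is exactly the space of defining relations of $U$.
By Lemma \ref{lemma:regular} and Step 2, all jet sequences of the calculus \eqref{eq:matrixcalc} are exact if and only if \eqref{eq:nonvanishing} holds.
\end{proof}

The flatness of the $\Om^k$, the functors $S^n$, and the Spencer $\delta$-cohomology depend only on the graded algebra underlying $\Om^\bullet$.
Our last result shows that no condition on such data can characterize exactness.
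A necessary and sufficient criterion must involve $d$, as Corollary \ref{cor:criterion} does through $\hOm^\bullet$.

\begin{cor}\label{cor:graded}
There are two exterior algebras over a matrix algebra which have the same underlying graded algebra, and such that all jet sequences are exact for one of them but not for the other.
\end{cor}
\begin{proof}
Let $(\Om^\bullet,d)$ be constructed as in the proof of Theorem \ref{theo:undecidable}, from data for which \eqref{eq:nonvanishing} fails.
Let $\xi^1,\dots,\xi^s$ be a basis of the dual of $G/\Q c$, regarded as $1$-forms commuting with $A$.
We have $N=\dim B\ge\dim G>s$.
Let $e_{ij}$, for $0\le i,j<N$, be the matrix units, and put $\theta=\sum_{i=1}^se_{i0}\xi^i$.
Then $\theta^2=0$, so the graded commutator $d'$ with $\theta$ is a differential on $\Om^\bullet$.
No nonzero combination of $e_{10},\dots,e_{s0}$ is central, so $d'A$ generates $\Om^1$, by the argument following \eqref{eq:matrixcalc}.
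Thus $(\Om^\bullet,d')$ is an exterior algebra, not necessarily maximal, and its jet sequences are exact by Corollary \ref{cor:frames}(1).
\end{proof}

\begin{thebibliography}{FMW25}
\bibitem[Ani85]{Anick} D.~J.~Anick, \emph{Diophantine equations, Hilbert series, and undecidable spaces}, Ann.\ of Math.\ \textbf{122} (1985), 87--112.
\bibitem[AS\c{S}17]{ASS} A.~Ardizzoni, P.~Saracco, and D.~\c{S}tefan, \emph{PBW-deformations of graded rings}, arXiv:1710.04444.
\bibitem[BM20]{BM} E.~J.~Beggs and S.~Majid, \emph{Quantum Riemannian Geometry}, Springer, 2020.
\bibitem[Ber78]{Bergman} G.~M.~Bergman, \emph{The diamond lemma for ring theory}, Adv.\ Math.\ \textbf{29} (1978), 178--218.
\bibitem[BG96]{BG} A.~Braverman and D.~Gaitsgory, \emph{Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type}, J.\ Algebra \textbf{181} (1996), 315--328.
\bibitem[CS07]{CS} T.~Cassidy and B.~Shelton, \emph{PBW-deformation theory and regular central extensions}, J.\ Reine Angew.\ Math.\ \textbf{610} (2007), 1--12.
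\bibitem[FMW22]{FMW} K.~J.~Flood, M.~Mantegazza, and H.~Winther, \emph{Jet functors in noncommutative geometry}, arXiv:2204.12401.
\bibitem[FMW25]{FMWconn} K.~J.~Flood, M.~Mantegazza, and H.~Winther, \emph{Higher order connections in noncommutative geometry}, arXiv:2504.05519.
\bibitem[Kat70]{Katz} N.~M.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ.\ Math.\ IH\'ES \textbf{39} (1970), 175--232.
\bibitem[MS22]{MS} S.~Majid and F.~Sim\~ao, \emph{Quantum jet bundles}, arXiv:2202.03067.
\bibitem[Pat70]{Paterson} M.~S.~Paterson, \emph{Unsolvability in $3\times3$ matrices}, Studies in Appl.\ Math.\ \textbf{49} (1970), 105--107.
\bibitem[PP05]{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic Algebras}, University Lecture Series 37, Amer.\ Math.\ Soc., 2005.
\bibitem[Pos19]{Pos} L.~Positselski, \emph{Relative nonhomogeneous Koszul duality}, arXiv:1911.07402.
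\bibitem[Post46]{Post} E.~L.~Post, \emph{A variant of a recursively unsolvable problem}, Bull.\ Amer.\ Math.\ Soc.\ \textbf{52} (1946), 264--268.
\bibitem[Spe69]{Spencer} D.~C.~Spencer, \emph{Overdetermined systems of linear partial differential equations}, Bull.\ Amer.\ Math.\ Soc.\ \textbf{75} (1969), 179--239.
\bibitem[Wor89]{Wor} S.~L.~Woronowicz, \emph{Differential calculus on compact matrix pseudogroups (quantum groups)}, Comm.\ Math.\ Phys.\ \textbf{122} (1989), 125--170.
\end{thebibliography}

\end{document}
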